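\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\Dg}{{\rm Dg}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\title{The M\"obius Function of the Almost Simple Groups\\ with Socle of Rank One or $L_3(q)$,\\ with Applications to Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the M\"obius function of the subgroup lattice of every almost simple group with socle $Sz(q)$, $R(q)$, $L_2(q)$, $U_3(q)$ or $L_3(q)$. As an application, we count the normal subgroups of the modular group with quotient $Sz(q){:}3$.
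\end{abstract}

\noindent{\bf MSC classification:} 20D30 (primary); 19A22, 20D06, 20G40, 20H10 (secondary).

\medskip

\noindent{\bf Key words:} M\"obius function, subgroup lattice, Suzuki group, Ree group, unitary group, Burnside ring.

\section{Introduction}

The M\"obius function $\mu_A$ of a finite group $A$ is defined on its subgroups by the equations $\sum_{K\ge H}\mu_A(K)=\delta_{H,A}$. Hall~\cite{Hal} showed that a finitely generated group $\Gamma$ has
\begin{equation}\label{hall}
n_\Gamma(A)=\frac1{|\Aut A|}\sum_{H\le A}\mu_A(H)\,|{\rm Hom}(\Gamma,H)|
\end{equation}
normal subgroups with quotient $A$. For suitable $\Gamma$ this is the number of regular maps, dessins or coverings with group $A$.

Among groups of Lie type, $\mu_A$ was found for $L_2(p)$ by Hall, for $L_2(q)$ and $PGL_2(q)$ by Downs~\cite{Dow}, for the Suzuki groups $Sz(q)$ by Downs and Jones~\cite{DJ}, and for the Ree groups $R(q)$ by Pierro~\cite{Pie}. For the remaining family of rank one, Zini~\cite{Zin} treated $U_3(2^{2^n})$. Borello, Dalla Volta and Zini~\cite{BDZ} treated $L_3(2^r)$ for prime $r$, and recently Feng, Pavl\'\i kov\'a, \v Sir\'a\v n, Wang and Zhou~\cite{FPS} dealt with $P\Gamma L_2(2^r)$ for primes $r\ge5$. Shareshian~\cite{Sha} computed the single value $\mu_A(1)$ for the Suzuki groups and for linear and unitary groups of dimension at most three in odd characteristic.

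Here we find $\mu_A$ whenever $S\le A\le\Aut S$ and $S$ is a simple group of Lie rank one or $L_3(q)$, with no restriction on $q$ or on $A$. The result, Theorem~\ref{main}, includes all the families just mentioned. For $S=Sz(2^e)$ it takes the form of Table~2, in which the main theorem of~\cite{DJ} is the case $A=S$. One consequence is that when $3$ divides $e$ the modular group has
\begin{equation}\label{modular}
\frac2e\sum_{g\mid e/3,\ 3\nmid e/3g}\mu\Bigl(\frac e{3g}\Bigr)\bigl(2^{4g}+2^{3g}-2^{2g}-2^{g+1}-1\bigr)
\end{equation}
normal subgroups with quotient $Sz(2^e){:}3$, where $\mu$ is the number-theoretic M\"obius function. We do not treat any other group of rank greater than one.

The usual method is to classify the intersections of maximal subgroups and then solve a recursion. Instead we construct a formal combination $Y$ of sets acted on by $\Aut S$, on which a subgroup has one fixed point if it contains $S$ and none otherwise. The values of $\mu_A$ are then read off from the point stabilisers. The construction is made once in the algebraic group, and a sum over the roots of the Frobenius map takes care of all the subfields and outer automorphisms together.

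In other language, $Y$ is one of Dress's idempotents in the Burnside ring~\cite{Dre}, whose connection with the M\"obius function is due to Gluck~\cite{Glu} and Yoshida~\cite{Yos}. Inversion over subfields already appears in~\cite{Dow,DJ}, and Lemma~\ref{two} uses an argument of Quillen~\cite{Qui}.

\section{The groups and their subgroups}

\subsection{The definition of the groups}

Let $X$ be one of the algebraic groups $PGL_2$, $PGL_3$, $Sp_4$ (with $p=2$) or $G_2$ (with $p=3$) over $\overline{\mathbb F}_p$. In the first two cases let $\sigma$ be the standard Frobenius map, and in the last two its exceptional square root. Put $\Sigma=\langle\sigma\rangle$, except that for $PGL_3$ we put $\Sigma=\langle\sigma\rangle\times\langle\gamma\rangle$ with $\gamma$ the inverse transpose map. Let $\hat X=X\rtimes\Sigma$.

The {\sl degree\/} of $\tau\in\hat X$ is the exponent of $\sigma$ in its image in $\Sigma$. We call $\tau$ a {\sl Frobenius element\/} if its degree is positive, and also odd when $X=Sp_4$ or $G_2$. We then write $X_\tau=C_X(\tau)$ and $u=p^{\deg\tau}$. A {\sl polarity\/} is an involution in $X\gamma$.

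Let $q=p^e$, let $F$ be a Frobenius element $\sigma^e$ or $\sigma^e\gamma$, and let $G=X_F$. Thus $G$ is $PGL_2(q)$, $PGL_3(q)$, $PGU_3(q)$, $Sz(q)$ or $R(q)$. We assume that $S=G'$ is non-abelian simple, and that $e>1$ for $R(q)$. Then
\[C_{\hat X}(F)=G\Sigma\quad\hbox{and}\quad\Aut S=G\Sigma/\langle F\rangle.\]

Write $W^\infty$ for the last term of the derived series of a group $W$. A non-trivial perfect subgroup $K$ of some $X_\tau$ is called {\sl large\/} in the following cases: always, if $X=PGL_2$ or $Sp_4$; when it is $L_2(8)$ or a simple Ree group, if $X=G_2$; and when it is irreducible and commutes with no polarity, if $X=PGL_3$.

\subsection{Basic properties}\label{basic}

We use the following known facts; see~\cite[\S\S21, 25]{MT} for (1), \cite{Gri,Kle,Suz,War} for (2)--(4), and~\cite{BHR,Kle,Suz} for (5) and (6).

\begin{enumerate}
\item Each Frobenius element is $X$-conjugate to its image in $\Sigma$. Let $\tau$ be a Steinberg endomorphism of a connected group $C$, acting compatibly on a transitive $C$-set with closed stabilisers. Then $\tau$ has a fixed point, and the $C_\tau$-orbits of fixed points correspond to the $\tau$-classes of the component group of its stabiliser. If the stabilisers are finite there are exactly $|C_\tau|$ fixed points. If $C$ is reductive it has $|C_\tau|_p^2$ maximal tori invariant under $\tau$.

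\item Let $X\ne PGL_3$ and $Q=|X_\tau|_p$. Then $\tau$ fixes $Q+1$ Borel subgroups, and $Q(Q+1)$ pairs consisting of a Borel subgroup and one of its maximal tori. A non-trivial $p$-subgroup of $X_\tau$ lies in exactly one of these Borel subgroups. A non-identity element of $X_\tau$ of order coprime to $2p$ has a maximal torus as its centraliser in $X$. For odd $p$, a Borel subgroup of $X_\tau$ contains no four-group. For $p=2$ and a $\tau$-invariant maximal torus $T$, the group $N_X(T)_\tau/T_\tau$ is cyclic of order $2$ or $4$, and its involution inverts $T$.

\item In $PGL_2$ with $p$ odd, inclusion is a bijection between involutions and maximal tori. The four-groups $V$ are conjugate, with $C_X(V)=V$ and $N_X(V)\cong S_4$.

\item In $G_2$, the map $V\mapsto T=C_X(V)^\circ$ is a bijection from four-groups to maximal tori. We have $V<T$, and the other coset of $T$ in $C_X(V)$ consists of involutions inverting $T$. The maximal elementary abelian $2$-subgroups $E$ have order $8$ and are conjugate, with $C_X(E)=E$ and $N_X(E)/E\cong L_3(2)$.

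The group $X_\tau=R(u)$ has no element of order $4$. It has $u^2(u^2-u+1)$ involutions, each lying in $u+1$ of its Borel subgroups; each has a connected centraliser in $X$, meeting $X_\tau$ in $2\times L_2(u)$. A non-abelian characteristically simple subgroup of $X_\tau$ is either $L_2(3^h)$, with centraliser of order $2$ in $X_\tau$, or large, with trivial centraliser.

\item In $PGL_3$, the centraliser in $X$ of a polarity $\pi$ is connected. If $p=2$ the absolute points of $\pi$ form a line. If $p$ is odd then $C_{\hat X}(\pi)\cong\langle\pi\rangle\times(PGL_2\rtimes\langle\sigma\rangle)$, and the non-solvable subgroups of this $PGL_2$ are irreducible.

Abelian irreducible subgroups $E$ of $X$ exist only when $p\ne3$; we call them {\sl Hessian}. They are conjugate, with $C_X(E)=E\cong3^2$ and $N_X(E)=E{:}SL_2(3)$, and $E$ permutes its nine complements regularly. The $E$-invariant triangles are those fixed pointwise by its four subgroups of order $3$. Elements of $X\gamma$ normalising $E$ act on it with determinant $-1$.

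\item If $K\le G$ is large then $C_G(K)=1$. Moreover $C_{G\Sigma}(K)=\langle F\rangle$ if and only if $K=S$ or $K$ is one of the following {\sl exceptional\/} subgroups of $S$, all of which are large:
\begin{itemize}
\item $A_5$ in $L_2(p)$ for $p\equiv\pm1$ mod~$10$, or in $L_2(p^2)$ for $p\equiv\pm3$ mod~$10$;
\item $L_2(7)$ in $L_3(p)$ for odd $p\equiv1,2,4$ mod~$7$, or in $U_3(p)$ for $p\equiv3,5,6$ mod~$7$;
\item $A_6$ in $L_3(p)$ for $p\equiv1,4$ mod~$15$, in $L_3(p^2)$ for $3\ne p\equiv2,3$ mod~$5$, or in $U_3(p)$ for $p\equiv11,14$ mod~$15$;
\item $A_6$ or $A_7$ in $U_3(5)$.
\end{itemize}
(Every other large subgroup lies in $X_\tau$ for some proper root $\tau$ of $F$.)
\end{enumerate}

\subsection{Some particular sets}\label{sets}

A {\sl virtual set\/} for a group is a formal rational linear combination of sets on which it acts. Each point carries the coefficient of its set, and all counts of points are weighted by these coefficients. Products are cartesian, and $1$ denotes a single point. If $U(V)$ depends naturally on an object $V$, then $\sum_VU(V)$ is the disjoint union, with the obvious action. Fixed point sets are indicated by superscripts.

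Let $\cB$, $\cT$ and $\cI$ be the sets of Borel subgroups, maximal tori and involutions of $X$. Let $\cT\cB$ and $\cI\cB$ be the sets of pairs related by inclusion. For a subgroup $E$, let $I(E)$ be its set of involutions and $J(E)$ its set of complements in $N_X(E)$. The letter $V$ ranges over the four-groups in $X$. We define a virtual $\hat X$-set
\[Z=Z_1+Z_2-Z_3\]
as follows, with $Z_3=0$ except in (d).

\smallskip

(a) If $p=2$ and $X=PGL_2$ or $Sp_4$, let $\cW$ be the Weyl group, realised as the group of permutation matrices in $X$. Put
\[Z_1=1-\cB+\cT\cB-\cT,\qquad Z_2=X/\cW-X/1.\]

(b) If $p$ is odd and $X=PGL_2$, take the same $Z_1$, which now equals $1-\cB+\cI\cB-\cI$, and put
\[Z_2=-\sum_V(1-I(V))(1-J(V)).\]

(c) If $X=G_2$, put
\[Z_1=1-\cB+\cI\cB-\cI-\sum_V(1-I(V)),\qquad Z_2=-\sum_Eb(E)+\sum_{(E,C)}(1-I(E)).\]
Here $E$ ranges over the subgroups $2^3$, $C$ over the subgroups of order $7$ in $N_X(E)$, and $b(E)=1-I(E)-\sum_{V<E}(1-I(V))$.

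\smallskip

(d) If $X=PGL_3$, let $\Delta$ be the incidence graph of the projective plane over $\overline{\mathbb F}_p$, on which $\hat X$ acts. Put
\begin{align*}
b&=1-\{\hbox{vertices}\}-\{\hbox{edges}\}+\{\hbox{incident vertex-edge pairs}\},\\
\varepsilon&=1-\{\hbox{the two types of vertex}\}.
\end{align*}
For an {\sl antiflag\/} $L$, that is, a point and a line not incident with it, let $P(L)$ be the set of paths of length $3$ joining them. For a triangle $h$, regarded as a hexagon in $\Delta$, let $\Dg(h)$ be its three pairs of opposite vertices. For a Hessian subgroup $E$, let $M(E)$ be its four subgroups of order $3$. Put
\[Z_1=b-\varepsilon\sum_L(1-P(L))-\sum_h(1-\Dg(h)),\]
\[Z_2=-\sum_{E\ {\rm Hessian}}(1-M(E))(1-J(E))\ \ (p\ne3),\qquad Z_2=X/S_3-X/S_2\ \ (p=3),\]
where $S_2<S_3$ are groups of permutation matrices. If $p=2$ put $Z_3=0$. If $p$ is odd put $Z_3=\sum_\pi Z(\pi)$, where $\pi$ ranges over the polarities and $Z(\pi)$ is the virtual set (b) for $C_{\hat X}(\pi)/\langle\pi\rangle$.

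\subsection{The M\"obius function}

Define a finite virtual $\Aut S$-set by
\begin{equation}\label{Y}
Y=Y(S)=\sum_{k\mid e}\mu(k)\sum_{\tau\in\hat X,\ \tau^k=F}Z^\tau\ -\sum_{K\ {\rm exceptional}}Y(K).
\end{equation}
The roots $\tau$ lie in $G\Sigma$ and are permuted by conjugation. The virtual sets $Y(K)$ for $K=A_5$, $L_2(7)$ and $A_6$ are given by the same formula, applied to $L_2(4)$, $L_2(7)$ and $L_2(9)$ in turn. The last one, needed only for $U_3(5)$, is the virtual $S_7$-set
\[Y(A_7)=\Bigl(\,\sum_{j=1}^7\frac{(-1)^{j-1}}j\,{\mathcal O}_j\Bigr)(1-{\mathcal P}-{\mathcal F}+{\mathcal{PF}}).\]
Here ${\mathcal O}_j$ is the set of ordered partitions of seven points into $j$ non-empty blocks, $\mathcal P$ is the set of Sylow $7$-subgroups, $\mathcal F$ is the set of Fano planes on these points, and $\mathcal{PF}$ is the set of pairs in which the subgroup preserves the plane.

For $H\le B\le\Aut S$, let $\nu_B(H)$ be the number of points of $Y$ whose stabiliser in $B$ is exactly $H$. Thus each orbit $B/K$ in $Y$ with coefficient $c$ contributes $c\,|N_B(H):H|$ to $\nu_B(H)$ if $K$ is conjugate to $H$ in $B$, and $0$ otherwise.

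\begin{thm}\label{main}
Let $S$ be a simple group $Sz(q)$, $R(q)$, $L_2(q)$, $U_3(q)$ or $L_3(q)$, and let $S\le A\le\Aut S$. Then for every $H\le A$,
\[\mu_A(H)=\sum_{HS\le B\le A}\mu_{A/S}(B/S)\,\nu_B(H).\]
In particular, $\mu_A(H)=\nu_A(H)$ if $HS=A$.
\end{thm}

The $G$-orbits of $Y$ can be listed explicitly. As a $G$-set, the first sum in~(\ref{Y}) is
\begin{equation}\label{YG}
\sum_{k\mid e}\mu(k)\sum_{\tau\in\Sigma,\ \tau^k=F}{\rm Ind}_{X_\tau}^G\,Z^\tau .
\end{equation}
Table~1 gives $Z_1^\tau$ and $Z_2^\tau$, with $[K]$ denoting an orbit with stabiliser $K$, in ATLAS notation. When it is present, $Z_3^\tau$ is induced from the entry for $PGL_2(u)$. For a group $B$ not contained in $G$, one takes the stabilisers in $B$ of the objects in \S\ref{sets}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|p{11.4cm}|}
\hline
$X_\tau$ & & Orbits\\
\hline\hline
$PGL_2(u)$ & $Z_1$ & $[X_\tau]-[u{:}(u-1)]+[u-1]-[D_{2(u-1)}]-[D_{2(u+1)}]$\\
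& $Z_2$ & $2[2]-[1]$ for $u$ even;\quad $-[S_4]+[D_8]+[S_3]+[2^2]-[2]$ for $u$ odd\\
\hline
$Sz(u)$ & $Z_1$ & $[X_\tau]-[u^{1+1}{:}(u-1)]+[u-1]-[D_{2(u-1)}]-\sum_\pm[(u\pm\sqrt{2u}+1){:}4]$\\
& $Z_2$ & $2[4]+[2]-[1]$\\
\hline
$R(u)$ & $Z_1$ & $[X_\tau]-[u^{1+1+1}{:}(u-1)]-[2\times L_2(u)]+[u{:}(u-1)]$\newline ${}-[(2^2\times D_{(u+1)/2}){:}3]+[2^2\times D_{(u+1)/2}]-\sum_\pm[(u\pm\sqrt{3u}+1){:}6]$\\
& $Z_2$ & $-[2^3{:}7{:}3]+2[2\times A_4]-[2^3]+[7{:}3]+2[6]-[3]$\\
\hline
$PGU_3(u)$ & $Z_1$ & $[X_\tau]-[u^{1+2}{:}(u^2-1)]-[GU_2(u)]+[u{:}(u^2-1)]$\newline ${}-[(u+1)^2{:}S_3]+[(u+1)^2{:}2]-[(u^2-u+1){:}3]$\\
& $Z_2$ & $\Theta$ if $3\mid u+1$;\quad $[S_3]+[3]-[2]$ otherwise\\
\hline
$PGL_3(u)$ & $Z_1$ & $[X_\tau]-[P_1]-[P_2]+[P_1\cap P_2]+[GL_2(u)]-[u{:}(u-1)^2]$\newline ${}-[(u-1)^2{:}S_3]+[(u-1)^2{:}2]-[(u^2+u+1){:}3]$\\
& $Z_2$ & $\Theta$ if $3\mid u-1$;\quad $[S_3]+[3]-[2]$ otherwise\\
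\hline
\end{tabular}
\caption{The virtual $X_\tau$-sets $Z_i^\tau$. Here $P_1$ and $P_2$ are the stabilisers of an incident point and line, and $\Theta=-[3^2{:}SL_2(3)]+[3^2{:}6]+[SL_2(3)]+[3^2]-[6]$.}
\end{table}

For the Suzuki groups the answer is particularly simple. Let $G(f)=X_{\sigma^f}=Sz(2^f)$, and let $\phi$ be the automorphism of $G$ of order $e$ induced by $\sigma$.

\begin{thm}\label{suz}
Let $G=Sz(2^e)\le A\le\Aut G$ and $H\le A$, and write $HG=G\langle\phi^c\rangle$ with $c\mid e$. Then $\mu_A(H)=\mu(|A:HG|)\,\nu(H)$, where $\nu(H)$ is given by Table~2 if $H$ is conjugate to a group listed there, and is $0$ otherwise.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$K=H\cap G$ & $H$ & $\nu(H)$\\
\hline\hline
$G(f)$ & $K\langle\phi^c\rangle$ & $\mu(e/f)$\\
$2^{f+f}{:}(2^f-1)$ & $N(K)$ & $-\mu(e/f)$\\
$D_{2(2^f-1)}$ & $N(K)$ & $-\mu(e/f)$\\
$(2^f\pm2^{(f+1)/2}+1){:}4$ & $N(K)$ & $-\mu(e/f)$\\
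$2^f-1$ (diagonal) & $K\langle\phi^c\rangle$ & $2\gcd\bigl(2^c-1,\frac{2^e-1}{2^f-1}\bigr)\mu(e/f)$\\[0.6ex]
\hline
$4$ & $K\times\langle\phi^c\rangle$ & $-2^c\mu(e)$\\
$2$ & $K\times\langle\phi^c\rangle$ & $-2^{2c-1}\mu(e)$\\
$1$ & $\langle\phi^c\rangle$ & $|G(c)|\,\mu(e)$\\
\hline
\end{tabular}
\caption{Extensions of $Sz(2^e)$. In the first five rows $1<f\mid e$ and $K\le G(f)$, and $N(K)$ is the normaliser of $K$ in $G(f)\langle\phi^c\rangle$. In the last three rows $K\le G(1)$.}
\end{table}

In particular $\mu_A(1)=\mu(|A:G|)\mu(e)|G|$. So the divisibility of $\mu_A(1)$ by $|A|$, mentioned in~\cite{DJ} as a conjecture of Conder, fails whenever $A>G$ and $e$ is square-free.

\section{Fixed points on $Z$}

Call $W\le\hat X$ {\sl admissible\/} if its centre contains a Frobenius element $\tau$. Then $W_0=W\cap X$ is a finite normal subgroup of $W$, with abelian quotient. The main step in the proof of Theorem~\ref{main} is the following.

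\begin{thm}\label{fix}
If $W$ is admissible, then $|Z^W|$ is $1$ if $W^\infty$ is large, and $0$ otherwise.
\end{thm}

\subsection{Preliminaries}

Throughout this section {\sl stable\/} means $W$-invariant, and $\#U=|U^W|$. We often use the fact that if a normal subgroup of $W$ has exactly one fixed point on a $W$-set, then so has $W$. If $W_0\ne1$, we choose a minimal normal subgroup $D$ of $W$ inside $W_0$. When $D$ is abelian, it is an elementary abelian $\ell$-group for some prime $\ell$.

If $W_0=1$, let $W_1$ be the group of elements of degree $0$ in $W$. It is trivial or generated by a polarity, and we may choose $\tau$ so that $W=W_1\times\langle\tau\rangle$. The group $C=C_X(W_1)$ is connected.

\begin{lemma}\label{lang}
Let $W_0=1$, and let $\Xi'\to\Xi$ be a map of $CW$-sets on which $W_1$ acts trivially and $C$ has finite stabilisers. If it induces a bijection on $C$-orbits, then $\#\Xi'=\#\Xi$.
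\end{lemma}

\pf By \S\ref{basic}(1), each $\tau$-invariant $C$-orbit in either set contains exactly $|C_\tau|$ fixed points of $\tau$. \done

Hence $\#Z_2=0$ whenever $W_0=W_1=1$: in each case $Z_2$ is a sum of differences of transitive $X$-sets, related in this way.

\begin{lemma}\label{two}
In cases {\rm(b)} and {\rm(c)}, let $\Lambda=\sum(-1)^j\{U_1<\cdots<U_j\}$, summed over all chains of $j\ge0$ non-trivial elementary abelian $2$-subgroups of $X$. If $D$ is a $2$-group then $\#(\Lambda-\cB+\cI\cB)=0$.
\end{lemma}

\pf A stable Borel subgroup contains $D$, and any stable involution in it lies in $X_\tau$ and centralises $D$. By \S\ref{basic}(2) it therefore contains exactly one stable involution, so $\#\cB=\#\cI\cB$. The number $-\#\Lambda$ is the reduced Euler characteristic of the finite poset of stable non-trivial elementary abelian $2$-subgroups $U$. This poset is contractible, by the maps $U\ge C_U(D)\le C_U(D)D\ge D$. \done

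\subsection{The groups $PGL_2$ and $Sp_4$}

If $W_0=1$ then $\#Z_1=1-(Q+1)+Q(Q+1)-Q^2=0$ by \S\ref{basic}(1,2), so $\#Z=0$. If $W$ is not solvable then $\#Z=1$, since every point of $Z$ except the term $1$ has a solvable stabiliser. We may therefore assume that $D$ is an $\ell$-group, and we must show that $\#Z=0$.

Let $\ell$ be odd. If $\ell\ne p$ then $T=C_X(D)$ is a maximal torus. It is the only one normalised by $D$, since the Weyl group is a $2$-group, and every stable Borel subgroup contains it. Thus $\#\cT=1$ and $\#\cB=\#\cT\cB$. If $\ell=p$ then $\#\cB=1$ and $\#\cT=\#\cT\cB=0$. In both cases $\#Z_1=0$. In (a), $D$ fixes no point of $Z_2$. In (b), if $V$ is stable then $|D|=3$ and $\#J(V)=1$. So $\#Z_2=0$.

Let $\ell=2$ in case (a). Then $\#\cB=1$ and $\#\cT\cB=\#(X/1)=0$. If $T$ is a stable maximal torus then $D\cap T=1$, so by \S\ref{basic}(2) $D$ is generated by an involution inverting $T$. The fibre of $X/\cW\to\cT$ over $T$ is a regular $T$-orbit. Since squaring is a bijection on $T$, the involution fixes exactly one point of this fibre. Hence $\#(X/\cW)=\#\cT$ and $\#Z=0$.

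Let $\ell=2$ in case (b). Here
\[Z=\Lambda-\cB+\cI\cB+\sum_V(1-I(V))J(V).\]
Let $V$ be stable. If $D\le V$ then $\#J(V)=0$. Otherwise $D$ acts non-trivially on $V$, so $\#I(V)=1$. Now apply Lemma~\ref{two}.

\subsection{The group $G_2$}

Let $W_0=1$, and put $i=u^2(u^2-u+1)$. We identify four-groups with maximal tori. By \S\ref{basic}(1) there are $u^6$ stable ones, and each stable involution lies in $u^2$ of them. So
\[\#Z=\#Z_1=1-(u^3+1)+i(u+1)-i-u^6+iu^2=0.\]

If $D$ is non-abelian then $D=W^\infty$ by \S\ref{basic}(4). It normalises no Borel subgroup or four-group. Nor does it normalise any $E$, since it would then be $L_3(2)$, which has elements of order $4$. Thus $\#Z=1-\#\cI$, which is $1$ if $D$ is large and $0$ otherwise.

Let $\ell\ge5$. Then $T=C_X(D)$ is the only stable maximal torus. It contains every stable involution and lies in every stable Borel subgroup, so $\#Z_1=\#\cB\,(\#\cI-1)$. If $\#\cB>0$ then $T_\tau$ has a unique involution, so $\#\cI=1$. Thus $\#Z_1=0$. If $E$ is stable then $|D|=7$, so $\#I(E)=0$, $\#b(E)=1$, and $(E,D)$ is the only stable pair $(E,C)$. Thus $\#Z_2=0$.

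Let $\ell=3$. There is one stable Borel subgroup, and every stable involution normalises it and so lies in it. The group $D$ acts faithfully on any stable $V$. Hence $\#Z_1=-n$, where $n$ is the number of stable four-groups.

Given such a $V$, we have $D=\langle d\rangle\cong C_3$, and $1+d+d^2=0$ on the torus $T\supset V$. As $T$ has no element of order $3$, the map $x\mapsto x^{-1}x^d$ is a bijection on $T$. So $d$ fixes exactly one element of $C_X(V)\setminus T$, and $V$ lies in exactly one stable $E$. Conversely, in each stable $E$ the group $D$ fixes exactly one involution and one four-group, and the latter does not contain the former. There are thus $n$ stable groups $E$, each with $\#I(E)=1$ and $\#b(E)=-1$. This gives $\#Z_2=n$.

Finally let $\ell=2$. We have $Z=\Lambda-\cB+\cI\cB+\sum_{(E,C)}(1-I(E))$. The stabiliser $7{:}3$ of $(E,C)$ in $X$ has odd order, so Lemma~\ref{two} gives $\#Z=0$.

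\subsection{The group $PGL_3$}

Let $\delta$ be $1$ if $W_0$ is irreducible and $0$ otherwise. Call a triangle {\sl transitive\/} if it is stable and $W_0$ permutes its three points transitively, and let $t$ be the number of such triangles.

\begin{lemma}\label{Z1}
We have $\#Z_1=\delta-t$.
\end{lemma}

\pf A stable triangle on which $W_0$ induces a group of order $2$ has $\#\Dg(h)=1$, and contributes nothing. The transitive triangles contribute $-t$. All the other stable objects lie in the subgraph $\Delta_0$ fixed by $W_0$, and we must show that their total contribution is $\delta$.

Note that $-\#b$ is the reduced Euler characteristic of the subspace of $\Delta_0$ fixed by $W$. If $\Delta_0$ consists of a stable antiflag $L$ together with some of the paths in $P(L)$, then it is a suspension, and
\begin{equation}\label{susp}
\#b=\#\varepsilon\,(1-\#P(L)).
\end{equation}
We distinguish cases according to the natural module $N$ for the inverse image of $W_0$ in $GL_3$.

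(i) If $N$ is irreducible then $\Delta_0$ is empty and the total is $1$.

(ii) Suppose that $N$ is not semisimple. Every non-zero submodule meets the socle, so $\Delta_0$ is connected, of finite diameter. It has no cycle, since a cycle would contain three non-collinear points. Thus $\Delta_0$ is a tree, $W$ fixes a non-empty subtree of its subdivision, and $\#b=0$. The line of any stable antiflag has exactly one point fixed by $W_0$, so $\#P(L)=1$. The total is $0$.

(iii) If $N$ is a sum of irreducible modules of dimensions $1$ and $2$, then $\Delta_0$ is an antiflag and the total is $0$ by~(\ref{susp}).

(iv) If $N$ is a sum of three distinct characters, then $\Delta_0$ is a hexagon $h$. Put $d=\#\Dg(h)$. By~(\ref{susp}) the total is $(1-d)(\#b-1)$. If $d\ne1$ then $W$ induces a rotation of order $3$, or acts antipodally or trivially. Its fixed space is then empty or a circle, so $\#b=1$ and the total is $0$.

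(v) Suppose that exactly two of the three characters are equal. Then $\Delta_0$ is the union of $P(L_0)$ for a stable antiflag $L_0$, whose term cancels $\#b$ by~(\ref{susp}). Every other antiflag in $\Delta_0$ lies in a unique hexagon of $\Delta_0$, and each such hexagon has $L_0\in\Dg(h)$. A stable hexagon with $\#\Dg(h)=1$ contributes $0$. One with $\#\Dg(h)=3$ contributes $2$, and its two other antiflags contribute $-1$ each, as in (iv). The total is $0$.

(vi) Let $W_0=1$. If $W_1=1$, put $v=u$ or $-u$ as $\tau$ preserves or interchanges the types. Then $\#b=v^3$, and there are $a=v^2(v^2+v+1)$ stable antiflags, each with $\#\varepsilon\,(1-\#P(L))=v$. By \S\ref{basic}(1) there are $v^6$ stable triangles, and each stable antiflag lies in $v^2$ of them. The total is $v^3-av-v^6+av^2=0$.

If $W_1=\langle\pi\rangle$, choose $\tau$ to preserve the types. Then $\pi$ is a polarity of the plane over ${\mathbb F}_u$, with $u+1$ absolute points, so $\#b=-u$ and $\#\varepsilon=1$. The stable antiflags correspond to the $u^2$ non-absolute points, and their stable paths to the absolute points on their polar lines. Hence $\#\sum_L(1-P(L))=u^2-u(u+1)=-u$, which cancels $\#b$. Triangles on which $\pi$ moves two elements of $\Dg(h)$ contribute $0$. The others are self-polar, with finite stabilisers in $C$ acting transitively on $\Dg(h)$, so their total is $0$ by Lemma~\ref{lang}. \done

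\begin{lemma}\label{Z2}
The number $\#(Z_1+Z_2)$ is $1$ if $W_0$ is irreducible and non-solvable, and $0$ otherwise.
\end{lemma}

\pf If $W_0$ is not solvable then $t=\#Z_2=0$. So let $W_0$ be solvable; we must show that $\#Z_2=t-\delta$.

For a transitive triangle $h$, let $T_h$ be the torus fixing it pointwise and let $D_h=W_0\cap T_h$. A non-trivial normal subgroup of $W_0$ inside $T_h$ has three distinct characters, so it fixes no points except those of $h$. Hence $W_0$ is irreducible if $D_h\ne1$. If $D_h=1$ then $W_0\cong C_3$ or $S_3$, which is reducible. The centraliser in $T_h$ of an element permuting the three points cyclically has order $3$ if $p\ne3$, and is trivial if $p=3$.

We first prove:
\begin{quote}
$(*)$ if $W_0$ is irreducible and contains no stable Hessian subgroup, then $t=1$.
\end{quote}
Indeed, $D$ is then reducible, so by Clifford's theorem its fixed points form a transitive triangle $h$. If $h'$ is another, then $D_h$ and $D_{h'}$ are non-trivial normal subgroups with trivial intersection. So they commute, and $D_{h'}$ permutes the points of $h$ cyclically. Then $D_hD_{h'}$ is a stable Hessian subgroup, a contradiction.

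\smallskip

{\sl The case $p=3$.} Each $\xi\in X/S_3$ lies over a triangle $h_\xi$, and $Z_2=\sum_\xi(1-\Dg(h_\xi))$. If $W_0$ is irreducible it fixes no $\xi$, and $(*)$ applies.

Let $W_0\ne1$ be reducible, and let $h$ be a transitive triangle. The normal subgroup of order $3$ in $W_0$ acts without non-trivial fixed points on $T_h$, so it fixes exactly one $\xi$ over $h$. This contributes $1$. Any other stable $\xi$ has $|W_0|=2$ and contributes $0$. Thus $\#Z_2=t$.

There remains the case $W_0=1$, $W_1=\langle\pi\rangle$. If $\pi$ fixes $\xi$, then either it moves two elements of $\Dg(h_\xi)$, giving $0$, or it centralises the stabiliser $S_3$ of $\xi$. Points of the second kind have total $0$ by Lemma~\ref{lang}.

\smallskip

{\sl The case $p\ne3$.} The stable Hessian subgroups with $E\cap W_0=1$ have total contribution $0$. To see this, suppose first that $W_0\ne1$. It embeds in $SL_2(3)$. So either it has a unique involution, which inverts $E$ and gives $\#J(E)=1$, or it has order $3$ and $\#M(E)=1$. If $W_0=1$ and $W_1=\langle\pi\rangle$, then $\pi$ is a reflection on $E$, so $\#M(E)=2$. The fixed points of $\pi$ on $J(E)$ form one orbit of $C_E(\pi)\le C$, so Lemma~\ref{lang} applies.

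If $E\cap W_0\ne1$ then $\#J(E)=0$, so $E$ contributes $\#M(E)-1$ to $\#Z_2$. There are three cases.

Suppose that $W_0$ is reducible. Then $|E\cap W_0|=3$, and $\#Z_2$ counts the stable pairs $(E,m)$ with $m\in M(E)$ and $m\ne E\cap W_0\ne1$. The triangle fixed by $m$ is transitive. Conversely, a transitive triangle $h$ comes from exactly one such pair: $m=C_{T_h}(s)$ and $E=\langle s\rangle m$, where $\langle s\rangle=O_3(W_0)$. So $\#Z_2=t$.

Suppose that $W_0$ contains a stable Hessian subgroup $E_0$. Then $t=\#M(E_0)$, so $E_0$ contributes $t-1$. On any other stable $E$ the group $E_0$ induces a group of order $3$, so $\#M(E)=1$.

Otherwise $t=1$ by $(*)$. If $E$ is stable and $|E\cap W_0|=3$, then $\#M(E)\ge1$, and each stable element of $M(E)$ gives a different transitive triangle. So $\#M(E)=1$, and $\#Z_2=0$. \done

By Clifford's theorem, $W_0$ is irreducible and non-solvable if and only if $K=W^\infty$ is irreducible. If $p=2$ then such a group commutes with no polarity, by \S\ref{basic}(5), and we are done.

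Let $p$ be odd. By case (b), $\#Z_3$ is $0$ if $K=1$, and otherwise it is the number of polarities centralised by $W$. If $K\ne1$ commutes with a polarity then it is irreducible, so $C_X(K)=1$ by Schur's lemma. The polarity is then unique, and hence centralised by $W$. So $\#Z_3$ is $1$ if $K$ is irreducible but not large, and $0$ otherwise. This completes the proof of Theorem~\ref{fix}. \done

\section{Calculating values of $\mu_A$}

\begin{prop}\label{marks}
If $H\le\Aut S$, then $|Y^H|$ is $1$ if $H\ge S$, and $0$ otherwise.
\end{prop}

\pf Let $\tilde H$ be the inverse image of $H$ in $G\Sigma$, and let $K=\tilde H^\infty\le G$, which we identify with $H^\infty$. The number of fixed points of $H$ on the first sum in~(\ref{Y}) is
\[\sum_k\mu(k)\sum_\tau|Z^{\langle\tilde H,\tau\rangle}|,\]
where $\tau$ ranges over the $k$th roots of $F$ centralising $\tilde H$. Each $W=\langle\tilde H,\tau\rangle$ is admissible, with $W^\infty=K$. By Theorem~\ref{fix} the sum is $0$ unless $K$ is large.

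If $K$ is large, then $C_{G\Sigma}(K)$ embeds in $\Sigma$ and contains no polarity, so it is infinite cyclic. It is normalised by $\tilde H$, and hence centralised by it, since $\Sigma$ is abelian. If $\langle F\rangle$ has index $n$ in this group, the sum is $\sum_{k\mid n}\mu(k)$. By \S\ref{basic}(6) this is $1$ if $K=S$ or $K$ is exceptional, and $0$ otherwise.

Assume that the proposition holds for each exceptional subgroup $K_1$. Its normaliser in $\Aut S$ embeds in $\Aut K_1$, and ${\rm Out}\,K_1$ is solvable. So $H$ has one fixed point on the term $Y(K_1)$ if $K_1=K$, and none otherwise. This gives the result for $S$. The assumption is empty for $L_2(4)$ and $L_2(7)$, and so it also holds for $L_2(9)$.

It remains to check $Y(A_7)$. Let $H\le S_7$ have $n$ orbits. Its number of fixed points on the first factor is $n!$ times the coefficient of $x^n$ in $\log(1+(e^x-1))=x$, namely $\delta_{n,1}$. A transitive group $H$ is either solvable with a unique Sylow $7$-subgroup, or $L_3(2)$ preserving a unique Fano plane, or contains $A_7$. The second factor has respectively $0$, $0$ or $1$ fixed points. \done

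\noindent{\sl Proof of Theorem~\ref{main}.} If $H\le B$ then $\sum_{H\le K\le B}\nu_B(K)=|Y^H|$. Hence the proposed values of $\mu_A(K)$, summed over all $K$ with $H\le K\le A$, give
\[|Y^H|\sum_{HS\le B\le A}\mu_{A/S}(B/S).\]
By Proposition~\ref{marks} this is $\delta_{H,A}$, so these values satisfy the equations defining $\mu_A$. \done

By \S\ref{basic}(1), each root of $F$ is $G$-conjugate to a unique root in $\Sigma$, and this gives~(\ref{YG}). Table~1 is obtained from the same result, by listing the orbits and cancelling equal ones of opposite signs. For $Z_1$ these are the standard classes of parabolic subgroups, Levi subgroups, involutions and maximal tori. For $Z_2$, an object with finite stabiliser $K$ gives one orbit for each $K$-class of elements $w$ in the coset $K\tau$, and the points over it are the fixed points of $w$, acted on by $C_K(w)$. For example, in (b) the identity of $S_4$ gives $-[S_4]+[D_8]+[S_3]-[2]$, the involutions of $V$ give $[2^2]$, and the other classes give $0$.

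As a check, let $S=U_3(q)$ with $q=2^{2^n}>2$. Only $k=1$ occurs in~(\ref{YG}), so $Y$ consists of the ten orbits in the row for $PGU_3(q)$, in agreement with~\cite[Table~1]{Zin}. Likewise, for $A=R(q)$ the terms $Z_2$ cancel and we recover the table in~\cite{Pie}. Such cancellation is common:

\begin{lemma}\label{cancel}
Let $K$ be the finite group $\cW$, $N_X(V)$, $N_X(E)$ or $S_3$ used to define $Z_2$. If $e$ has a prime divisor $r$ not dividing $2|K|$, then $Z_2$ may be omitted from~{\rm(\ref{Y})}.
\end{lemma}

\pf We can choose $K$ to be normalised by $\Sigma$ and centralised by $\sigma^2$. The stabiliser $M\le\hat X$ of a point of $Z_2$ is then conjugate to a subgroup of $K\Sigma$ containing $\sigma^2$. So $M$ has no element of order $r$, and has a central element $\rho$ of degree $2$ with $|M:\langle\rho\rangle|$ dividing $n=4|K|$.

Suppose that $\tilde H\le M$, so that $F^n=\rho^{ne/2}$. Choose integers $i,j$ with $ir+jn=1$. Then $F_1=F^i\rho^{jne/2r}$ is an $r$th root of $F$, central in $C_M(F)$, and it is therefore the only one in $M$. For $k$ coprime to $r$, the map $\tau\mapsto\tau^r$ is now a bijection from the $kr$th roots to the $k$th roots of $F$ in $C_M(\tilde H)$: its inverse is $\tau\mapsto\tau^yF_1^x$, where $xk+yr=1$. Since $\mu(kr)=-\mu(k)$, the terms coming from $Z_2$ contribute $0$ to $|Y^H|$ for every $H$. By downward induction on $H$, they contribute $0$ to every $\nu_B(H)$. \done

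This applies to all the Suzuki groups, and to the other groups whenever $e$ has a prime divisor $r\ge5$, with $r\ne7$ for $R(q)$.

\medskip

\noindent{\sl Proof of Theorem~\ref{suz}.} We omit $Z_2$, and there are no exceptional subgroups. For each $f\mid e$, the set $Z_1^{\sigma^f}$ has six $G(f)$-orbits: a single point, the Borel subgroups, the pairs in $\cT\cB$, and the three classes of maximal tori. Each is preserved by $\phi$, since the classes of tori have different sizes. Hence every point stabiliser in $B$ supplements $G$. Only $B=HG$ contributes in Theorem~\ref{main}, and $\mu_A(H)=\mu(|A:B|)\nu_B(H)$.

For $f>1$ the stabilisers are those in the first five rows of Table~2, and they have distinct orders. For $f=1$, the single point cancels the torus with stabiliser $5{:}4=G(1)$. This leaves the last three rows, with coefficients $-2\mu(e)$, $-\mu(e)$ and $\mu(e)$.

Each coefficient must be multiplied by $|N_B(H):H|=|N_G(H):K|$. In the first four rows this is $1$, since $N_G(K)=K$ by~\cite[Theorem~4.1]{DJ}. In the fifth, $N_G(K)$ is generated by the diagonal group of order $2^e-1$ and an involution fixed by $\phi$. A diagonal element $a$ normalises $H$ if and only if $a^{2^c-1}\in K$, so the index is $2\gcd(2^c-1,(2^e-1)/(2^f-1))$. In the last three rows $N_G(H)=N_{G(c)}(K)$, of order $2^{c+1}$, $2^{2c}$ and $|G(c)|$ respectively. \done

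\section{Applications to enumeration}

The sets making up $Y$ have at most $q^{O(1)}$ points in all, their coefficients are bounded, and a proper supplement to $S$ in $A$ has index at least $\sqrt q$. It follows from Theorem~\ref{main} that there is an absolute constant $\kappa$ with the following properties, for all the groups $A$ considered here. Every supplement $H$ satisfies $|\mu_A(H)|\le|A:H|^\kappa$, and at most $n^\kappa$ supplements of index $n$ have $\mu_A(H)\ne0$. These are the conditions on almost simple groups to which Lucchini~\cite{Luc} reduced Mann's conjecture on probabilistic zeta functions.

Now let $G=Sz(2^e)$ and $|A:G|=m$, so that $\Aut A=\Aut G$ has order $e|G|$. For each $B$, the stabiliser in $B$ of a point of $Y$ is $|B:G|$ times as large as its stabiliser in $G$. If $\Gamma$ is free of rank $k$, then~(\ref{hall}) therefore gives
\[n_\Gamma(A)=n_\Gamma(G)\sum_{j\mid m}\mu(m/j)\,j^k.\]
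With $k=2$ and the value of $n_\Gamma(G)$ in~\cite{DJ}, this counts the regular dessins with automorphism group $A$.

Finally let $\Gamma=C_2*C_3$ be the modular group. It does not map onto $G$, since $3$ does not divide $|G|$. Suppose however that $e=3d$, and let $A=G\langle\phi^d\rangle=G{:}3$. The epimorphisms $\Gamma\to A$ correspond to generating pairs of orders $2$ and $3$, so only the term $B=A$ contributes.

Up to conjugacy, each stabiliser has the form $K\langle\phi^d\rangle$, where $K\le G(f)$ is as in Table~1. It has $2|K:C_K(\phi^d)|$ elements of order $3$, and its involutions are the $i(K)$ involutions of $K$. Its orbit has length $|G:K|$. Hence
\[n_\Gamma(A)=\frac2e\sum_{f\mid e}\mu(e/f)\,s(f),\qquad s(f)=\sum_K\pm\frac{i(K)}{|C_K(\phi^d)|},\]
where the last sum is over the six orbits of $Z_1^{\sigma^f}$, with their signs.

If $f\mid d$ then $C_K(\phi^d)=K$. The terms for $G(f)$ and its Borel subgroup cancel, leaving $s(f)=-\frac12-\frac14-\frac14=-1$. Otherwise $f=3g$, and $C_K(\phi^d)$ is the stabiliser of the same object in $G(g)$. Put $v=2^g$ and $w=v^2+v+1$. We have
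\[v^3\pm\sqrt{2v^3}+1=(v\mp\sqrt{2v}+1)(w\pm(v+1)\sqrt{2v}),\]
so the two non-split tori together contribute $-w/2$. Thus
\[s(f)=\frac{w(v^4-v^2+1)}{v^2}-\frac w{v^2}-\frac w2-\frac w2=w(v^2-2).\]
Since $\sum_{f\mid e}\mu(e/f)=0$, we may add $1$ to every $s(f)$, and this gives formula~(\ref{modular}). It is also the number of orientably regular trivalent maps with orientation-preserving automorphism group $A$. For instance, there are $10$ such maps for $Sz(8){:}3$ and $1006$ for $Sz(512){:}3$.

\end{document}
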